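\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Op}{O_\prec}
\def\d{\partial}
\allowdisplaybreaks

\begin{document}
\title{Quasilinear heat equations with H\"older coefficients\\ driven by space-time white noise}
\author{Claude}
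\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Wong--Zakai theorem for $\d_tu-a(u)\d_x^2u=\xi$ in $1+1$ dimensions, on arbitrary time intervals, assuming only that $a$ is uniformly elliptic and $3/4$-H\"older continuous. The counterterm is a function of the value of the solution. It is built by an induction on scales in which changes of measure take the place of Taylor expansions. For $a\in\cC^{2+\theta}$ it can be chosen in the form known for smooth $a$, and without logarithmic divergences.
\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns the equation
\begin{equation}\label{eq:main}
\d_tu-a(u)\d_x^2u=\xi,\qquad u(0,\cdot)=u_0,
\end{equation}
on the circle $\T=\R/\Z$. Here $\xi$ is space-time white noise and $\lambda\le a\le\lambda^{-1}$ for a fixed $\lambda\in(0,1)$. We ask how smooth $a$ has to be for \eqref{eq:main} to arise as a limit of classical PDEs.

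Solutions have H\"older regularity just below $1/2$, which is too little to multiply $a(u)$ by $\d_x^2u$, so approximations have to be renormalised. By a \emph{mollifier} we mean a smooth function $\rho(t,x)$ with support in $[-1,1]^2$ and integral one that is even in $x$. Let $\xi^\eps$ be the convolution of $\xi$ with $\eps^{-3}\rho(\eps^{-2}t,\eps^{-1}x)$, and consider
\begin{equation}\label{eq:approx}
\d_tu^\eps-a(u^\eps)\d_x^2u^\eps=\xi^\eps+h_\eps(u^\eps),\qquad u^\eps(0,\cdot)=u_0 .
\end{equation}
Gerencs\'er \cite[Thm~1.1]{Ger} proved that for $a\in\cC^5$ and H\"older continuous $u_0$, a choice of the form
\begin{equation}\label{eq:form}
h_\eps=C^\eps(a)\,a'+\bar C^\eps(a)\,(a')^3+\tilde C^\eps(a)\,a'a''
\end{equation}
makes $u^\eps$ converge up to a random time, with a limit independent of $\rho$. Formula \eqref{eq:form} suggests that two derivatives of $a$ are indispensable. We show that not even one is needed.

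To describe the limit, put $b(u)=\int_0^u dr/a(r)$, $\phi=b^{-1}$ and $\sigma=1/\phi'$. Formally $v=b(u)$ satisfies
\begin{equation}\label{eq:Ito}
\d_tv=\d_x^2\phi(v)+\sigma(v)\xi,\qquad v(0,\cdot)=b(u_0).
\end{equation}
We call $u$ an \emph{It\^o solution} of \eqref{eq:main} if $b(u)$ is continuous, adapted, and satisfies \eqref{eq:Ito} against smooth test functions, with the last term read as an It\^o integral. Spaces $\cC^\gamma(\R)$ consist of functions with finite global norm, and H\"older spaces in space-time are parabolic. A solution of \eqref{eq:approx} is \emph{non-anticipating} if $u^\eps(t)$ is determined by the noise before time $t+\eps^2$. Global non-anticipating classical solutions always exist (Section~\ref{sec:formulation}). We neither claim nor need that they are unique.

\begin{theorem}\label{thm:main}
Let $a\in\cC^{3/4}(\R)$ take values in $[\lambda,\lambda^{-1}]$ and let $\rho$ be a mollifier. There are deterministic functions $h_\eps\in\cC^{3/4}(\R)$, depending only on $a$ and $\rho$, such that the following holds for all $u_0\in\cC(\T)$ and $T<\infty$.
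\begin{enumerate}
\item[(i)] Equation \eqref{eq:main} has a unique It\^o solution $u$, and every measurable choice of classical solutions $u^\eps$ of \eqref{eq:approx} converges to $u$ in probability in $\cC([0,T]\times\T)$.
\item[(ii)] If $u_0\in\cC^{1/2}(\T)$ and the $u^\eps$ are non-anticipating, then the convergence holds in $L^p(\Omega;\cC^\alpha([0,T]\times\T))$ for all $p<\infty$ and $\alpha<1/2$.
\end{enumerate}
\end{theorem}

As soon as the terms in \eqref{eq:form} are H\"older continuous, we also recover that form, together with the dependence on $\eps$.

\begin{theorem}\label{thm:smooth}
If in addition $a\in\cC^{2+\theta}(\R)$ for some $\theta>0$, then Theorem~\ref{thm:main}(i)--(ii) hold with
\[
h_\eps=\eps^{-1}C(a)\,a'+\bar C(a)\,(a')^3+\tilde C(a)\,a'a'',
\]
where $C,\bar C,\tilde C$ are smooth functions that depend only on $\rho$. Moreover
$C(c)=c^{-1}\iint P^c(z-z')\rho(z)\rho(z')\,dz\,dz'$, where $P^c$ is the fundamental solution of $\d_t-c\d_x^2$.
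\end{theorem}

Quasilinear singular SPDEs were first solved, for more regular noises, in \cite{OW,FG,BDH}. The theorem of \cite{Ger} builds on the general solution theory of \cite{GH}. The closest later result is that of Bruned, Gerencs\'er and Nadeem \cite{BGN}, see also \cite[Thm~5.1]{BD}. They allow a right-hand side of generalised KPZ type, with $a\in\cC^6$, and obtain global solutions for a class of equations by combining a chain rule with an It\^o isometry. The use of an It\^o equation such as \eqref{eq:Ito} to describe the limit goes back to their work; see \cite{DGG} for equations of this kind in their own right. Rougher subcritical noises are studied in \cite{OSSW,LOTT,BHK}. All these approaches expand $a$ around the value of the solution and so need several derivatives. The same is true of the noise coefficient in the semilinear Wong--Zakai theorem of \cite{HP}.

The exponent $3/4$ is familiar from the case of linear $\phi$ in \eqref{eq:Ito}. There, pathwise uniqueness holds for $\sigma\in\cC^\gamma$ if $\gamma>3/4$ \cite{MP} and, by a recent result, if $\gamma=3/4$ \cite{LXY}. It fails for $\sigma(v)=|v|^\gamma$ if $\gamma<3/4$ \cite{MMP}. Theorem~\ref{thm:main} thus covers the whole H\"older range in which even the semilinear It\^o equation is known to be strongly well posed.

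Here is the difficulty. The approximation $\sigma(v^\eps)\xi^\eps$ of the last term in \eqref{eq:Ito} has size $\eps^{-3/2}$, and its mean has to be cancelled up to $o(1)$. Over one correlation length of the noise, $v^\eps$ moves by about $\eps^{1/2}$. A direct approach therefore calls for an expansion of the coefficients to third order.

We never compute this mean. Instead we follow the conditional expectation of the forcing, given the past up to an earlier time, as the time lag grows through finitely many scales. Two facts drive the induction. First, a small conditional expectation automatically has a small Lipschitz constant in the earlier profile, because a change of the profile can be undone by shifting the noise. Second, a Lipschitz observable can be evaluated on a Gaussian approximation. By reflection symmetry it then agrees, up to a smaller error, with a function of the value of the solution, and we add the negative of this function to the counterterm. The oscillations of $\sigma$ on scales below about $\eps^2$ are invisible to this scheme. They contribute a forcing of size $\eps^{2\gamma-3/2}$, which is critical for $\gamma=3/4$ and is shown separately to average out in space.

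The shift argument is a generalised coupling in the spirit of \cite{HM,KS}, a method applied to the stochastic heat equation in \cite{Han}. Fixing counterterms scale by scale is the renormalisation group point of view of \cite{Kup}. The splitting into conditional expectations and martingale differences is the one behind stochastic sewing \cite{Le}. Regularity structures are not used.

\subsection{Generalisations}
We record one immediate extension and the main limitations.
\begin{itemize}
\item The proof of Theorem~\ref{thm:main} never uses the relation $\sigma\phi'=1$. The theorem therefore holds with $g(u)\xi$ and $g(u^\eps)\xi^\eps$ in place of $\xi$ and $\xi^\eps$, for any $g\in\cC^{3/4}(\R)$ with $\inf g>0$: take $\sigma=(g/a)\circ\phi$. For $a=1$ this is a Wong--Zakai theorem for the stochastic heat equation with a nondegenerate $3/4$-H\"older noise coefficient.
\item We do not prove that Theorem~\ref{thm:main} fails below $3/4$; the example of \cite{MMP} has a degenerate noise. We give no rate of convergence. For $u_0\notin\cC^{1/2}$ we obtain convergence in the uniform norm only.
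\item The argument relies on the noise being Gaussian and white, and on the symmetry of $\rho$. It says nothing about the other subcritical noises covered by the smooth theory.
\end{itemize}

\section{The equation in conservation form}

\subsection{Formulation}\label{sec:formulation}
From now on $\phi',\sigma\in\cC^{3/4}(\R)$ take values in $[\lambda,\lambda^{-1}]$, and $b=\phi^{-1}$. We write $|(t,x)|=|t|^{1/2}+|x|$, and $[\,\cdot\,]_\alpha$ for the corresponding H\"older seminorm. In terms of $v^\eps=b(u^\eps)$, equation \eqref{eq:approx} reads
\begin{equation}\label{eq:v}
\d_tv^\eps=\d_x^2\phi(v^\eps)+\sigma(v^\eps)\xi^\eps+g_\eps(v^\eps),\qquad h_\eps=a\cdot (g_\eps\circ b).
\end{equation}

We use the following classical facts about $\d_tv=\d_x^2\phi(v)+N(t,x,v)$ on a circle, for $N$ bounded and H\"older continuous and $v(0)$ continuous \cite{LSU,Vaz}. Continuous weak solutions are those for which $\phi(v)$ is a classical solution. They are equicontinuous, given $v(0)$ and a bound on $N$. If $N$ is Lipschitz in $v$, there is exactly one solution and the comparison principle holds. For general $N$, approximate it monotonically from above and below by its sup- and inf-convolutions in $v$. This produces a maximal and a minimal solution, which bound all solutions with smaller, respectively larger, initial data. For \eqref{eq:v} both are non-anticipating.

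We need two auxiliary lemmas. The first is a deterministic estimate; related bounds appear in \cite{OWdiv}.

\begin{lemma}\label{lem:Schauder}
Let $\alpha\in(0,1)$. Let $v,Z$ be bounded continuous functions on $[0,T]\times\R$ with $Z(0)=0$ and
$\d_tv=\d_x^2\phi(v)+(\d_t-\d_x^2)Z$. Then, with $C=C(\alpha,\lambda)$,
\[
[v]_\alpha\le C\big([v(0)]_\alpha+[Z]_\alpha\big),\qquad
[v]_{\alpha;[t,T]}\le C\big(t^{-\alpha/2}\|v\|_\infty+[Z]_\alpha\big).
\]
\end{lemma}

The second serves only to identify the limit. For linear $\phi$ it is the periodic version of the theorem of \cite{LXY}, whose proof uses the heat semigroup. We include an argument that allows nonlinear $\phi$.

\begin{lemma}\label{lem:unique}
Two continuous adapted solutions of \eqref{eq:Ito}, with the same noise, filtration and initial condition, coincide.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:Schauder}}
Let $Q_r=(t_0-r^2,t_0)\times(x_0-r,x_0+r)$ lie in the domain, and let $\omega(r)$ be the distance of $v$ from the constants in the normalised $L^2(Q_r)$ norm. Subtract a constant from $Z$ so that $|Z|\lesssim r^\alpha[Z]_\alpha$ on $Q_r$, and put $p=\phi(v)-Z$. Let $q$ solve $\d_tb(q)=\d_x^2q$ in $Q_r$, with $q=p$ on the parabolic boundary. Then $w=v-Z-b(q)$ satisfies
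\[
\d_tw=\d_x^2(p-q),\qquad w=b(p)-b(q)+O(r^\alpha[Z]_\alpha).
\]
In the Dirichlet $H^{-1}$ norm we have $\frac d{dt}\|w\|_{H^{-1}}^2=-2\int w(p-q)$, and initially $\|w\|^2_{H^{-1}}\lesssim r^{3+2\alpha}[Z]_\alpha^2$. Since $b'\ge\lambda$, the normalised $L^2(Q_r)$ norm of $p-q$ is $O(r^\alpha[Z]_\alpha)$.

The derivative $\d_xq$ solves a uniformly parabolic equation in divergence form. Moser's local bound for $\d_xq$ and Caccioppoli's inequality for $q$ give $r|\d_xq|\lesssim\omega(r)+r^\alpha[Z]_\alpha$ on $Q_{r/2}$. Testing the equation for $q$ with a bump function controls its oscillation in time as well. Hence, for $\kappa\le1/2$,
\[
\omega(\kappa r)\le C\kappa\,\omega(r)+C\kappa^{-3/2}r^\alpha[Z]_\alpha .
\]
Fixing a small $\kappa$ and iterating, we get $r^{-\alpha}\omega(r)\lesssim R^{-\alpha}\omega(R)+[Z]_\alpha$ for $r\le R$. Campanato's criterion gives the second bound.

For the first bound, add to $Z$ the solution of the heat equation with datum $\phi(v(0))$, and extend $v$ and $Z$ to $t<0$ by their values at $t=0$. The equation $\d_t(v-Z)=\d_x^2(\phi(v)-Z)$ then holds on $(-\infty,T]\times\R$, and we may let $R\to\infty$.\qed

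\subsection{Proof of Lemma~\ref{lem:unique}}
Let $\tau$ be the first time one of the solutions reaches a given level in the uniform norm. Their difference satisfies $\d_tw=\d_x^2(\fa w)+D\xi$, with $\fa\in[\lambda,\lambda^{-1}]$ and $D^2\le C|w|^{3/2}$. We apply It\^o's formula to a Moreau--Yosida regularisation of the $L^1$ norm.

Let $B$ be smooth, even and convex, vanishing exactly on $[-1,1]$, with $B''$ bounded and nondecreasing on $[0,\infty)$. For $\eta\in(0,1)$ and $n\ge1$ put
\[
\cE_n(w)=\sup_{\varphi\in H^1(\T)}\int\Big(w\varphi-\frac\eta2\varphi^2-\frac{\eta^2}2(\varphi')^2-nB(\varphi)\Big).
\]
The maximiser $\varphi_n$ solves $\eta\varphi_n-\eta^2\varphi_n''+nB'(\varphi_n)=w$, so $\|\varphi_n\|_{H^2}\le C_\eta\|w\|_{L^2}$ uniformly in $n$. By the inverse function theorem $\cE_n$ is $\cC^2$ on $L^2$. Its gradient is $\varphi_n$, and its Hessian is the Green's function $\cG_n$ of $\eta-\eta^2\d_x^2+nB''(\varphi_n)$. By the Sobolev inequality, $g=\cG_n(x,\cdot)$ satisfies
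\begin{equation}\label{eq:Green}
\int\big(\eta g^2+\eta^2(g')^2+nB''(\varphi_n)g^2\big)=g(x)\le C\eta^{-3/2}.
\end{equation}
Applying It\^o's formula to a spatial mollification of $w$, and removing the mollification, gives
\begin{equation}\label{eq:ItoE}
\E\,\cE_n(w(t\wedge\tau))=\E\int_0^{t\wedge\tau}\!\!\int\Big(\fa w\varphi_n''+\tfrac12D^2\cG_n(x,x)\Big)dx\,ds .
\end{equation}

Fix the time and the sample point, and let $n\to\infty$. Every subsequence has a further one along which $\varphi_n\to\varphi$ uniformly and weakly in $H^2$, and $nB'(\varphi_n)\to\mu$ weakly in $L^2$. Then $|\varphi|\le1$ and $\eta\varphi-\eta^2\varphi''+\mu=w$. Almost everywhere on $\{\mu\neq0\}$ we have $|\varphi|=1$, and hence $\varphi''=0$.

We claim that also $\cG_n(x,x)\to0$ almost everywhere on $\{\mu\ne0\}$. By \eqref{eq:Green} the functions $\cG_n(x,\cdot)$ are equicontinuous. If $\cG_n(x,x)\not\to0$, then \eqref{eq:Green} shows that along a subsequence $nB''(\varphi_n)$ is bounded in $L^1$ on a neighbourhood of $x$. Since $|B'(y)|\le(|y|-1)_+B''(y)$, this forces $\mu=0$ on that neighbourhood, which proves the claim.

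So only $\{\mu=0\}$ contributes to the upper limit of the inner integral in \eqref{eq:ItoE}. There $\varphi''=(\eta\varphi-w)/\eta^2$, and with $y=|w|/\eta$ the limiting integrand is at most
\[
\lambda^{-1}y-\lambda y^2+Cy^{3/2}\le C'\one_{0<y\le C'} .
\]
Let $\|w\|_*=\sup\{\int w\varphi:|\varphi|,|\varphi'|\le1\}$, so that $\|w\|_*\le\cE_n(w)+\eta$. Fatou's lemma gives
\[
\E\|w(t\wedge\tau)\|_*\le\eta+C'\,\E\int_0^t\!\!\int\one_{0<|w|\le C'\eta}\,dx\,ds ,
\]
and the right-hand side tends to $0$ with $\eta$.\qed

\section{Proof of the main theorem}

\subsection{The setup}
Let $\eps$ be small and put $\delta=\eps^{1/2}$. Until Section~\ref{sec:finish} we work with
\[
V(t,x)=\delta^{-1}v^\eps(\eps^2t,\eps x),\qquad \Phi(r)=\delta^{-1}\phi(\delta r),\qquad G(r)=\delta^3g_\eps(\delta r),
\]
on the circle of length $\eps^{-1}$. This rescaling preserves $[\,\cdot\,]_{1/2}$, which we abbreviate to $[\,\cdot\,]$. The noise becomes $\zeta=\rho*\xi$, where $\xi$ now denotes the rescaled white noise. After translating $\rho$ and $\xi$ in opposite time directions, $\rho$ is supported in $0\le t\le2$. Let $\cF_t$ be the filtration of $\xi$, and $\E_t=\E(\,\cdot\mid\cF_t)$. Then $\zeta(t,\cdot)$ is $\cF_t$-measurable and independent of $\cF_{t-2}$.

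Let $\alpha_0\le1/4$ be a De Giorgi--Nash exponent for the ellipticity $\lambda$. Fix $0<\nu\le\alpha_0/16$ and an integer $J\ge200/\nu$. For $0\le j\le J$ set
\[
\ell=\log(1/\eps),\quad K=\delta^{-(3/2+\nu/20)/J},\quad L_j=K^j,\quad T_j=\ell^4L_j^2,\quad s_j=\delta^{3/2}/L_j,
\]
and write $z_j=(T_j,0)$ and $\pi_L=(\delta L^{1/2})^{3/4}$. We will often use that
\[
K\le\delta^{-\nu/100},\qquad s_J=\delta^{3+\nu/20},\qquad \pi_L\le\delta^{1/6}\ \text{ for }L\le L_J .
\]
A drift of order one in the original variables has size $\delta^3$ here, so a drift of size $Ks_J$ disappears in the limit.

Let $\Sigma_h(r)=h^{-1}\int_0^h\sigma(\delta(r+y))\,dy$, and let $\Sigma=\Sigma_{h_0}$ with $h_0=\delta^{3-4\nu}$. Then \eqref{eq:v} becomes
\begin{equation}\label{eq:V}
\d_tV=\d_x^2\Phi(V)+F,\qquad F=f(V)+e,\qquad f(V)=\Sigma(V)\zeta+G(V),
\end{equation}
with $e=(\sigma(\delta V)-\Sigma(V))\zeta$. We have
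\begin{equation}\label{eq:bounds}
\begin{gathered}
|\Phi'(r)-\Phi'(r')|+|\Sigma(r)-\Sigma(r')|\lesssim(\delta|r-r'|)^{3/4},\qquad \Lip\Sigma\lesssim\delta^\nu,\\
|e|\lesssim\delta^{3-3\nu}(1+|\zeta|),\qquad \|G\|_\infty+\Lip G\lesssim\delta^{3/4},
\end{gathered}
\end{equation}
where the last bound is a standing assumption on the function $G$, to be chosen in Section~\ref{sec:choice}. We split $e=\bar e+\ft$, where $\bar e(t,x)$ is the average of $e(t,\cdot)$ over $[x,x+\delta^{1/2}]$. Then $\ft$ is the spatial derivative of a function bounded by $\delta^{1/2}\|e\|_\infty$.

\subsection{Notational conventions}
All objects may depend on $\eps$. For deterministic $d>0$ we write $A\prec d$, or $A=\Op(d)$, if
\[
\|A\|_{L^p(\Omega)}\le C_{p,\kappa}\,\eps^{-\kappa}d\qquad\text{for all }p<\infty,\ \kappa>0 .
\]
For a field, this is required at each point, with uniform constants. The relation is compatible with products, integrals and conditional expectations. A quantity is \emph{negligible} if it is $\prec\eps^n$ for every $n$. Our statements hold for arbitrary $\eps$-dependent data, so they are automatically uniform in the data. All time intervals have length $O(\eps^{-2})$, and on them $\|\zeta\|_\infty\prec1$.

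At \emph{scale} $L=L_j$ we consider time intervals of length at most $2T_j$. A bound holds \emph{near $0$} if it holds for $|x|\le\ell^nL$. In an implication, $n$ is arbitrary in the conclusion and is taken large enough in the hypothesis. Heat kernels are negligible at distance $\ell^3L$, so each convolution below only slightly shrinks the window. Every iteration will have a bounded number of steps.

A profile $\varphi$ at time $0$ is \emph{good} if it is $\cF_0$-measurable and $[\varphi]\prec1$. A \emph{solution} is an adapted continuous field with good initial profile that satisfies \eqref{eq:V}, either with $e$ as above or with $e=0$. In the second case we speak of a \emph{reference solution}. It is determined by its initial profile $\varphi$ and is denoted by $V^\varphi$. Statements are made for the initial time $0$ and the point $x=0$, and used after translation. They may also be used on an $\cF_0$-measurable event on which the profile is good: off that event, substitute a solution started from zero.

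For $z=(t,x)$ and a profile $\varphi$ at time $t-T_0$, put
\[
\fn_z(\varphi)=f(V^\varphi)(z)-\E_{t-T_0}f(V^\varphi)(z).
\]
Given a solution $V$ and $t\ge T_0$, take $\varphi=V(t-T_0)$ and write $\tilde V(z)=V^\varphi(z)$ and $\fn(z)=\fn_z(\varphi)$. For reference solutions $\tilde V=V$.

We write $P^c\varphi$ for the heat flow of $\varphi$ with diffusivity $c\in[\lambda,\lambda^{-1}]$, $P^c\star F$ for the Duhamel integral from the initial time, and $P=P^1$. Kernel bounds are uniform in $c$, so $c$ may be random. The frozen coefficients and the Gaussian approximation of a solution $V$ are
\[
r=V(0,0),\qquad c=\Phi'(r),\qquad\vs=\Sigma(r),\qquad X=P^cV(0)+\vs P^c\star\zeta .
\]
On a time interval $[0,T]$, the function $\bar\psi=\sup_c|P^c(z-\cdot)-P^c(z'-\cdot)|$ satisfies
\begin{equation}\label{eq:kernel}
\|\bar\psi\|_{L^2}\lesssim|z-z'|^{1/2},\qquad\|\bar\psi\|_{L^2_tL^1_x}\lesssim T^{1/4}|z-z'|^{1/2}.
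\end{equation}
Suppose that $D\prec\eps^{-C}$, $d\ge\eps^C$, and the increments of $P^c\star D$ are $\prec d|z-z'|^{1/2}$. Then $[P^c\star D]\prec d$: interpolate with the crude bound $\eps^{-C'}|z-z'|^{3/4}$ and apply Kolmogorov's criterion. Since $[P^c\star\d_xH]\lesssim T^{1/4}\|H\|_\infty$, we also have, on every interval $[0,T]$,
\begin{equation}\label{eq:t}
\|\ft\|_\infty+[P^c\star(\one_{t\ge T_0}\ft)]\lesssim\delta^2\big(1+[V]+\|\zeta\|_\infty\big).
\end{equation}

Our goal is to choose $G$ so that the following drift bound holds for all $j\le J$.
\begin{itemize}
\item[(D$_j$)] Every solution on $[0,T_j]$ satisfies $\E_0(F-\ft)(z_j)\prec Ks_j$.
\end{itemize}

\subsection{Some bounds for short times}
We start with two observations at scale $L$. If $\|H\|_\infty+[H]\prec\eps^{-C}$ and $d\ge\eps^C$, then
\begin{equation}\label{eq:CZ}
H\prec d\text{ near }0\quad\Longrightarrow\quad\d_x^2P^c\star H\prec d\text{ near }0 .
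\end{equation}
Indeed, time lags below a high power of $\eps$ are controlled by $[H]$, and on the other lags the kernel has $L^1$ norm $O(\ell)$.

Next, let $V,\bar V$ satisfy the first equation in \eqref{eq:V} with forcings $F,\bar F$, and let $[V],[\bar V]\prec1$. We always write $W=V-\bar V$. If $W\prec d$ near $0$ and $\delta^{10}\le d\le L^{1/2}$, then $H=\Phi(V)-\Phi(\bar V)-cW\prec\pi_Ld$ near $0$. Hence, near $0$,
\begin{equation}\label{eq:Duhamel}
W-P^cW(0)-P^c\star(F-\bar F)=\d_x^2P^c\star H\prec\pi_Ld .
\end{equation}

\begin{lemma}\label{lem:short}
Let $L=L_j\le\delta^{-\nu/4}$ and $\delta^{10}\le d\le L^{1/2}$. Let $V,\bar V$ satisfy \eqref{eq:V} with arbitrary $e,\bar e_*\prec1$ in the role of $e$, and let $[V],[\bar V]\prec1$. If $W(0)\prec d$ and $e-\bar e_*\prec d/L^2$ near $0$, then near $0$
\[
W\prec d,\qquad W-P^cW(0)-P^c\star(e-\bar e_*)\prec\delta^{\nu/2}d .
\]
For $L=1$ the last expression is also $\prec(\delta d)^{3/4}$.
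\end{lemma}

\begin{proof}
To begin with, $W\prec L^{1/2}$ near $0$. If $W\prec d'$ near $0$ for some $d'\in[d,L^{1/2}]$, then by \eqref{eq:bounds} and \eqref{eq:Duhamel} the last expression is $\prec(\pi_L+\delta^\nu L^2)d'\lesssim\delta^{\nu/2}d'$. Thus $W\prec d+\delta^{\nu/2}d'$, and we iterate. For the final claim use $f(V)-f(\bar V)\prec(\delta d)^{3/4}$.
\end{proof}

At scale $1$, the bound $[V]\prec1$ follows from Lemma~\ref{lem:Schauder} whenever $V(0)$ is good and $\|F\|_\infty\prec1$. So every solution on $[0,2T_0]$ satisfies, near $0$,
\begin{equation}\label{eq:unit}
V-\tilde V\prec\delta^{3-3\nu},\qquad V-X\prec\delta^{3/4}.
\end{equation}
The first bound is Lemma~\ref{lem:short}, and the second is \eqref{eq:Duhamel} with $\bar V\equiv r$. The error $e$ is slightly larger than $\delta^3$, but the next lemma shows that it averages out.

\begin{lemma}\label{lem:osc}
Every solution on $[0,2T_0]$ satisfies $\E_0|F-\ft-f(\tilde V)|(2T_0,0)\prec\delta^{3+\nu}$.
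\end{lemma}

\begin{proof}
There is nothing to prove for reference solutions. We work near $0$ at times $t\ge T_0$. The function $q=\d_x\Phi(V)$ solves $\d_tq=\d_x(\Phi'(V)(\d_xq+F))$. By the energy and De Giorgi--Nash estimates, $\d_xV=q/\Phi'(V)$ has $\cC^{\alpha_0}$ norm $\prec1$, and so does $\d_xX$. Comparing both with difference quotients of step $\delta^{1/2}$ and using \eqref{eq:unit}, we get $\d_xV-\d_xX\prec\delta^{\alpha_0/2}$.

The function $E=\sigma(\delta\,\cdot)-\Sigma$ satisfies $|E|\lesssim\delta^{3-3\nu}$ and $|\int_y^{y'}E|\lesssim h_0(\delta|y-y'|)^{3/4}$. So the average of $E(V)\d_xV$ over $[x,x+\delta^{1/2}]$ is $\prec\delta^{7/2}$. Freezing $\zeta$ and $\d_xV$ on this interval, we obtain
\[
\bar e\prec\delta^{3-3\nu},\qquad\bar e\,\d_xX\prec\delta^{3-3\nu+\alpha_0/2}.
\]
Given $\cF_0$, the variable $\d_xX(t,x)$ is Gaussian with variance bounded below, so $\E_0|\d_xX|^{-3/4}\lesssim1$. Write $|\bar e|=|\bar e|^{1/2}|\bar e\,\d_xX|^{1/2}|\d_xX|^{-1/2}$. H\"older's inequality gives
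\[
\E_0|\bar e|\prec\delta^{3-3\nu+\alpha_0/4}\le\delta^{3+\nu}.
\]

Let $\bar V$ be the reference solution started from $V(T_0)$ at time $T_0$. On $[T_0,2T_0]$ we have $P^c\star\ft\prec\delta^{7/2-3\nu}\le\delta^{3+\nu}$. In \eqref{eq:Duhamel}, both $|H|$ and $|f(V)-f(\bar V)|$ are at most $A|W|$, with $A\prec\delta^\nu$ near $0$. For each $\kappa>0$ the event $A>\eps^{-\kappa}\delta^\nu$ contributes negligibly. So, arguing as for \eqref{eq:CZ}, a bound $\E_0|W|\prec d'$ near $0$ implies $\E_0|W|\prec\delta^{3+\nu}+\delta^\nu d'$ near $0$. By iteration $\E_0|W|\prec\delta^{3+\nu}$. Finally, $F-\ft-f(\tilde V)=\bar e+f(V)-f(\bar V)$ at time $2T_0$.
\end{proof}

The following lemma controls the centred parts of the forcing.

\begin{lemma}\label{lem:mart}
Let $\psi$ be an $\cF_0$-measurable function on space-time, bounded in modulus by a deterministic function $\bar\psi$. Let $D\prec d$ be an adapted field that vanishes for $t<S$, where $d\ge\delta^7$.
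\begin{enumerate}
\item[(i)] If $\E_{t-S}D(t,x)=0$, then $\int\psi D\prec dS^{1/2}\|\bar\psi\|_{L^2_tL^1_x}$.
\item[(ii)] Let $S=T_0$, and let $D(z)$ be $\chi_z(\fn_z(\varphi_z)-\fn_z(\bar\varphi_z))$ or $\chi_z(\fn_z(\varphi_z)-\vs_z\zeta(z))$. Here $\varphi_z,\bar\varphi_z$ are good profiles at time $t-T_0$, and $\chi_z,\vs_z$ are bounded and $\cF_{t-T_0}$-measurable. Then $\int\psi D\prec d\|\bar\psi\|_{L^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $t_0\in[0,S)$, the spatial integrals of $\psi D$ at the times $t_0+nS$ are martingale differences. Apply Burkholder's inequality, integrate over $t_0$, and use the Cauchy--Schwarz inequality.

(ii) Let $R$ be comparable to a large power of $\ell$, with $2R$ dividing $\eps^{-1}$. Let $D'(z)$ be the conditional expectation of $D(z)$ given $\cF_{t-T_0}$ and the noise in the box $(t-T_0,t]\times(x-R,x+R)$. Resampling the remaining noise adds to the reference equation a forcing that vanishes near $x$. Lemma~\ref{lem:short} therefore gives $D-D'\prec\delta^{10}$. This contribution is acceptable, since $\|\bar\psi\|_{L^1}\lesssim\delta^{-3}\|\bar\psi\|_{L^2}$.

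On a lattice $\{(t_0+nT_0,x_0+2Rm)\}$, ordered lexicographically, the variables $\psi D'$ are martingale differences, because the boxes are disjoint. Integrating over $(t_0,x_0)$ as in (i) gives $\int\psi D'\prec d(RT_0)^{1/2}\|\bar\psi\|_{L^2}$.
\end{proof}

\subsection{Some bounds for long times}
We first show that drift bounds propagate regularity. Write $\vs_z=\Sigma(V(t-T_0,x))$.

\begin{lemma}\label{lem:long}
Assume {\rm(D$_i$)} for $i\le j$. Let $T\le T_{j+1}$ if $j<J$, and $T\lesssim\eps^{-2}$ if $j=J$. Then every solution on $[0,T]$ satisfies $[V]\prec1$. Moreover, for any $\cF_0$-measurable $c\in[\lambda,\lambda^{-1}]$,
\begin{equation}\label{eq:long}
\begin{aligned}
{}[P^c\star(\one_{t\ge T_0}(F-\fn))]&\prec K^2s_0T^{1/4}+Ks_jT^{3/4},\\
[P^c\star(\one_{t\ge T_0}(\fn-\vs_z\zeta))]&\prec\delta^{3/4}.
\end{aligned}
\end{equation}
Both right-hand sides are $\prec\delta^{\nu/25}$.
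\end{lemma}

\begin{proof}
The last claim follows from $T^{1/4}\lesssim\delta^{-1}$, from $Ks_J\le\delta^{3+\nu/25}$, and from
\begin{equation}\label{eq:sT}
Ks_iT_{i+1}^{1/2}\prec K^2s_0 .
\end{equation}
For the rest we use induction on $j$. Put $\Xi=F-\ft$. For $t\ge T_0$ let $m=m(t)$ be the largest $i\le j$ with $T_i\le t$, and decompose
\begin{equation}\label{eq:decomp}
\Xi=\vs_z\zeta+(\fn-\vs_z\zeta)+\sum_{i=0}^mD_i+\E_{t-T_m}\Xi,
\end{equation}
where $D_0=(1-\E_{t-T_0})(\Xi-f(\tilde V))$ and $D_i=\E_{t-T_{i-1}}\Xi-\E_{t-T_i}\Xi$ for $i\ge1$.

By the stochastic Fubini theorem, $\int\psi\vs_z\zeta$ is an It\^o integral whose integrand has $L^2$ norm $O(\|\psi\|_{L^2})$. Hence $I=P\star(\one_{t<T_0}F+\one_{t\ge T_0}\vs_z\zeta)$ satisfies $[I]\prec1$, whatever the regularity of $V$. By a diagonal argument there is a deterministic $\Lambda\prec1$ such that
$1+[V(0)]+[I]+\|\zeta\|_\infty\le\Lambda$ outside an event of negligible probability. Let $\chi_t$ be the indicator of the event that $[V]\le C_0\Lambda$ on $[0,t]$, where $C_0$ is a large constant.

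Let $\Xi^*$ be the sum of the terms of \eqref{eq:decomp} other than the first, each multiplied by $\chi$ at the earliest conditioning time occurring in it. Set $\Xi^*=0$ for $t<T_0$. We have
\begin{gather*}
\chi_{t-T_0}(\fn-\vs_z\zeta)\prec\delta^{3/4},\qquad\chi_{t-T_0}D_0\prec\delta^2,\\
\chi_{t-T_i}D_i\prec Ks_{i-1}\quad(i\ge1),\qquad\chi_{t-T_m}\E_{t-T_m}\Xi\prec Ks_m .
\end{gather*}
The first line follows from \eqref{eq:bounds}, \eqref{eq:t} and \eqref{eq:unit}. The second follows from the drift bounds. For $D_i$ we also use the present lemma with index $i-1$, which shows that $V(t-T_{i-1})$ is good on the event $\chi_{t-T_i}=1$.

Apply Lemma~\ref{lem:mart}(ii) to the first term and Lemma~\ref{lem:mart}(i) to each $D_i$. To the last term apply the Cauchy--Schwarz inequality in time, on each interval where $m$ is constant. With \eqref{eq:kernel} and \eqref{eq:sT} we get
\[
[P\star\Xi^*]\prec\delta^{3/4}+K^2s_0T^{1/4}+Ks_jT^{3/4}\prec\delta^{\nu/25}.
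\]
Thus $[P\star\Xi^*]\le1$ outside a second event of negligible probability.

Off the two exceptional events, suppose that $\chi_t=1$. Then on $[0,t+T_0]$ we have $P\star F=I+P\star\Xi^*+P\star(\one_{t\ge T_0}\ft)$. Lemma~\ref{lem:Schauder} and \eqref{eq:t} give $[V]\le C\Lambda+C\delta^2[V]$ on this interval, so $\chi_{t+T_0}=1$. Since $\chi_0=1$, we conclude that $\chi\equiv1$. On the exceptional events we use the crude bound $[V]\prec\eps^{-C}$ from Lemma~\ref{lem:Schauder}. Hence $[V]\prec1$. The estimates above can now be repeated without the indicators, and they give \eqref{eq:long}.
\end{proof}

Next we compare solutions at scale $L_j$, down to the resolution
\[
d_0=\delta^{10},\qquad d_j=\delta^{3/2+\nu/10}L_j^{3/2}\quad(j\ge1).
\]
It is chosen so that
\begin{equation}\label{eq:floor}
d_j\le\delta^{\nu/20}L_j^{1/2},\qquad K^2s_jL_j^{-1/2}d_j\le s_J .
\end{equation}

\begin{lemma}\label{lem:stab}
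Assume {\rm(D$_i$)} for $i<j$, and let $L=L_j$ and $T\le T_j$. Let $V$ be a solution on $[0,T]$; if $j=0$, let it be a reference solution. Then $[V]\prec1$, and the following hold near $0$.
\begin{enumerate}
\item[(i)] $V-X\prec\pi_LL^{1/2}$.
\item[(ii)] Let $d_j\le d\le L^{1/2}$. Let $k\prec d/L^2$ be $\cF_0$-measurable and supported in $0\le t\le T$, with $\|k\|_{L^2}\le1$. Let $\bar V$ be a reference solution driven by $\xi+k$, with $W(0)\prec d$ near $0$. Then $[\bar V]\prec1$ and
\[
W=P^cW(0)-\vs P^c\star(\rho*k)+\Op(\delta^{\nu/2}d+d_j).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $j=0$, the bound on $[V]$ and part (i) were shown with \eqref{eq:unit}. For $j\ge1$, Lemma~\ref{lem:long} and \eqref{eq:sT} give $[V]\prec1$ and
\begin{equation}\label{eq:nodrift}
P^c\star(\one_{t\ge T_0}(F-\fn))\prec K^2s_0L .
\end{equation}
The Cameron--Martin density of the shift $k$ and its inverse have bounded moments. So the same bounds hold for $\bar V$, with $\fn_z$ replaced by $\bar\fn_z$, the same functional evaluated on the shifted noise.

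(i) Use \eqref{eq:Duhamel} with the constant $r$ as the second function. Near $0$ we have $F-\vs\zeta\prec\pi_L$, which suffices for $t<T_0$, and $\fn-\vs\zeta\prec\pi_L$. The claim follows from Lemma~\ref{lem:mart}(ii) and \eqref{eq:nodrift}, because $\|P^c\|_{L^2}\prec L^{1/2}$ on $[0,T]$ and $K^2s_0L^{1/2}\le\pi_L$.

(ii) If $L\le\delta^{-\nu/4}$, apply Lemma~\ref{lem:short} with $\bar e_*=\Sigma(\bar V)\,\rho*k$. This suffices, since $e\prec d_j/L^2$ and $\Sigma(\bar V)-\vs\prec\pi_L$ near $0$.

Now let $L>\delta^{-\nu/4}$, and suppose that $W\prec d'$ near $0$ for some $d'\in[d,L^{1/2}]$. Put $\varphi=V(t-T_0)$ and $\bar\varphi=\bar V(t-T_0)$. Lemma~\ref{lem:short} at scale $1$ gives, for $z$ near $0$,
\[
\bar\fn_z(\bar\varphi)-\fn_z(\bar\varphi)=\vs\,\rho*k(z)+\Op(\delta^\nu d/L^2),\qquad
\fn_z(\varphi)-\fn_z(\bar\varphi)\prec(\delta d')^{3/4}.
\]
In the first bound, the conditional expectation in $\bar\fn_z$ sees only the part of $k$ before time $t-T_0$, which does not affect $\zeta(z)$. If $d'\ge1$, the second bound follows directly from the regularity of the two reference solutions. For $t<T_0$ we simply have $F-\bar F+\vs\,\rho*k\prec(\delta d')^{3/4}+\delta^\nu d/L^2$.

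By \eqref{eq:Duhamel}, \eqref{eq:nodrift} and Lemma~\ref{lem:mart}(ii), the error in the claimed identity is therefore
\[
\prec\delta^\nu d'+(\delta d')^{3/4}L^{1/2}+K^2s_0L .
\]
As $d'\ge d_j$, the second term is at most $\delta^{3/8-\nu/40}L^{1/8}d'\le\delta^{1/8}d'$. The third is at most $d_j$, because $K^2L^{-1/2}\le\delta^{\nu/10}$. So $W\prec d+\delta^\nu d'$, and iterating from $d'=L^{1/2}$ finishes the proof.
\end{proof}

\subsection{Choosing the counterterm}\label{sec:choice}
Let $\gamma_\tau$ be the centred Gaussian density with variance $\tau^2$. Fix a real even Schwartz function $\eta$ whose Fourier transform equals $e^{\omega^2/2}$ for $|\omega|\le1$, and put $\eta_0=\eta*\gamma_1$. The Fourier transform of $\eta_0$ equals $1$ on $[-1,1]$, so
\begin{equation}\label{eq:Fourier}
\|\gamma_\tau-\gamma_\tau*\eta_0\|_{L^1}\text{ is negligible if }\tau\gtrsim\ell .
\end{equation}
Let $R(z)=\E\zeta(z)\zeta(0)$, $Q^c=P^c*R$ and $\varkappa(y)=\Sigma(y)Q^{\Phi'(y)}(0)$. The leading counterterm is
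\[
G_0=-(\varkappa*\eta_0)\,(\Sigma*\eta_0').
\]
By \eqref{eq:bounds} and $\int\eta_0'=0$, we have $\|G_0\|_\infty+\Lip G_0\le C_1\delta^{3/4}$ for some constant $C_1$.

Given any $G$ with $\|G\|_\infty+\Lip G\le(C_1+1)\delta^{3/4}$, we define $G_1,\dots,G_J$ recursively. The dynamics always uses the full function $G$. Suppose $G_0,\dots,G_j$ are known, and put
\[
f_j(V)=\Sigma(V)\zeta+\sum_{i\le j}G_i(V),\qquad\Theta_j(\varphi)=\E_0f_j(V^\varphi)(z_j).
\]
The variable $\Theta_j(\varphi)$ is a function of $\varphi$ and of the noise in the time interval $[-2,0]$. Since $\rho$ is even, it is unchanged when both are reflected in $x$. For $j<J$ let
\[
Z_j^c=P^c*\rho*(\one_{t>-L_{j+1}^2}\xi),\qquad M_j(y)=\E\,\Theta_j\big(y+\Sigma(y)Z_j^{\Phi'(y)}(0,\cdot)\big),
\]
and let $\beta_j(y)$ be the standard deviation of $\Sigma(y)Z_j^{\Phi'(y)}(z_j)$. We have $\|(P^c*\rho)(t,\cdot)\|_{L^2}^2\asymp t^{-1/2}$ for $C\le t\le\eps^{-2}$, and the same upper bound holds for $\d_cP^c$. Therefore
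\begin{equation}\label{eq:beta}
\beta_j^2\asymp L_{j+1},\qquad|\beta_j(y)/\beta_j(y')-1|\lesssim(\delta|y-y'|)^{3/4}.
\end{equation}
Let $M_j^*$ be $M_j$ truncated at the levels $\pm Ks_j$, and define
\[
G_{j+1}(y')=-\int\frac1{\beta_j(y)}\,\eta\Big(\frac{y'-y}{\beta_j(y)}\Big)M_j^*(y)\,dy .
\]
This function is smooth, and
\begin{equation}\label{eq:Gj}
\|G_{j+1}\|_\infty+L_{j+1}^{1/2}\Lip G_{j+1}\lesssim\|M_j^*\|_\infty\le Ks_j .
\end{equation}

The admissible functions $G$ form a convex set that is compact under locally uniform convergence. By \eqref{eq:Gj}, the map $G\mapsto\sum_{j\le J}G_j$ sends this set into itself. The map is continuous. Indeed, if $G^n\to G$, then the reference solutions converge pathwise, by equicontinuity and uniqueness. Dominated convergence then gives pointwise convergence of $M_0,G_1,M_1,\dots$ in turn. By the Schauder--Tychonoff theorem there is a fixed point
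\[
G=G_0+\dots+G_J .
\]
We fix one, and put $h_\eps(u)=\delta^{-3}a(u)\,G(b(u)/\delta)$.

\subsection{Cancelling the drift}
We prove (D$_j$) together with the following two statements.
\begin{itemize}
\item[(A$_j$)] Every reference solution satisfies $\E_0f_j(V)(T_j/2,0)\prec s_j$.
\item[(B$_j$)] If $\varphi$ is good, then $\Theta_j(\varphi)\prec s_j$. If moreover $V$ is a solution with $V(0)-\varphi\prec d$ near $0$ at scale $L_j$, then
\[
\E_0f_j(\tilde V)(z_j)-\Theta_j(\varphi)\prec s_jL_j^{-1/2}d+s_J .
\]
\end{itemize}
Applied to reference solutions, (B$_j$) is a Lipschitz bound for $\Theta_j$. The order of the induction is (A$_0$), (B$_0$), (D$_0$), (A$_1$), and so on.

\medskip\noindent\emph{The first scale: proof of {\rm(A$_0$)}.}
All fields are evaluated at $z=(T_0/2,0)$. Given $\cF_0$, the pair $(X,\zeta)$ is Gaussian with covariance $\varkappa(r)$, the variable $\zeta$ is centred, and $X$ has variance of order $\ell^2$. Also $\varkappa*\eta_0(X)-\varkappa(r)\prec\delta^{3/4}$. Gaussian integration by parts and \eqref{eq:Fourier} give
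\[
\E_0\big(\Sigma(X)\zeta+G_0(X)\big)=\varkappa(r)\,\E_0(\Sigma'-\Sigma'*\eta_0)(X)+\Op(\delta^{3/2})\prec s_0 .
\]
By \eqref{eq:unit}, $G_0(V)-G_0(X)\prec s_0$. It remains to show that $\Delta(\Sigma)\prec s_0$, where
\[
\Delta(\Psi)=\E_0\big((\Psi(V)-\Psi(X))\zeta\big).
\]

Let $k$ be the multiple of the indicator of $[T_0/2-3,T_0/2-2]\times[-C,C]$ for which $\vs P^c\star(\rho*k)(z)=1$. For a large constant $C$, this multiple is bounded. For $h\in[h_0,1]$, shift the noise by $hk$. Then $\zeta(z)$ is unchanged and $X$ increases by $h$. By Lemma~\ref{lem:short}, $V$ increases by $h+\Op((\delta h)^{3/4})$. The Cameron--Martin density is $1+\Op(h)$, and $\Psi(V)-\Psi(X)\prec\delta^{3/4}\Lip\Psi$. Hence
\[
\Delta\big(\Psi(\cdot+h)-\Psi\big)\prec(\delta h)^{3/4}\Lip\Psi .
\]
Now $\Sigma_{2h}-\Sigma_h=\frac12(\Sigma_h(\cdot+h)-\Sigma_h)$ and $\Lip\Sigma_h\lesssim\delta^{3/4}h^{-1/4}$. So $\Delta(\Sigma_{2h}-\Sigma_h)\prec\delta^{3/2}h^{1/2}$. Sum over $h=2^nh_0\le1$. The remaining term has $h\ge1$, and for it \eqref{eq:unit} gives $\Delta(\Sigma_h)\prec\delta^{3/2}$ directly.

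\medskip\noindent\emph{From size to continuity: proof of {\rm(B$_j$)}.}
Write $L=L_j$. By Lemma~\ref{lem:stab}, $V^\varphi(T_j/2)$ is good, so (A$_j$) gives $\Theta_j(\varphi)\prec s_j$. For the second claim we may assume that $d\ge d_j$, by \eqref{eq:floor}. If $j=0$ we may also assume that $V$ is a reference solution, by the definition of $\tilde V$. We first treat the case $d\le\eps^\kappa L^{1/2}$, for a small fixed $\kappa>0$.

We steer the reference solution $\bar V$ started from $\varphi$ towards $V$ by shifting its noise. Divide $[0,T_j/2]$ into $n=\lceil22/\nu\rceil$ intervals of length $S$. For $t\ge2$, the spatial Fourier transform of $(P^c*\rho)(t,\cdot)$ is $e^{-c\omega^2t}\varrho(\omega)$, where
\[
\varrho(\omega)=\int\rho(t',x)e^{c\omega^2t'-i\omega x}\,dt'\,dx,\qquad\varrho(0)=1 .
\]
Let $\mathcal M$ be a Fourier multiplier whose symbol is smooth, even, compactly supported, and equal to $1/\varrho$ on a fixed neighbourhood of $0$. Let $B$ be the window on which $W(0)\prec d$. On the first interval take
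\[
k(t,\cdot)=\frac2{\vs S}\,\one_{[0,S/2]}(t)\;\mathcal MP^c_t\big(\one_BW(0)\big).
\]
Then $k\prec d/L^2$ and $\|k\|_{L^2}\prec dL^{-1/2}$. We set $k=0$ on the event $\|k\|_{L^2}>1$, whose probability is negligible. At time $S$, the function $\vs P^c\star(\rho*k)$ equals $P^c_S(\one_BW(0))$ up to a negligible error from the frequencies away from $0$. Lemma~\ref{lem:stab}(ii) gives
\[
W(S)\prec\delta^{\nu/2}d+d_j\quad\text{near }0 .
\]

Repeat this on the other intervals, freezing the coefficients anew each time. We obtain a predictable shift $k$, vanishing after time $T_j/2-2$, with $\|k\|^2_{L^2}\le n$ and $\|k\|_{L^2}\prec dL^{-1/2}$. At time $T_j/2$ we have $W\prec d_j$ near $0$. One more application of Lemma~\ref{lem:stab}(ii), without a shift, extends this bound to $[T_j/2,T_j]$.

Let $\cZ=\exp(-\xi(k)-\frac12\|k\|_{L^2}^2)$, which is $\cF_{T_j/2}$-measurable and equal to $1+\Op(dL^{-1/2})$. Girsanov's theorem and (A$_j$) give
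\[
\Theta_j(\varphi)=\E_0\big(\cZ\,\E_{T_j/2}f_j(\bar V)(z_j)\big)=\E_0f_j(\bar V)(z_j)+\Op(s_jdL^{-1/2}).
\]
It remains to bound $\E_0(f_j(\tilde V)-f_j(\bar V))(z_j)$. For $j=0$ it is $\prec d_0\le s_J$. For $j\ge1$ write $f_j=f_{j-1}+G_j$. To $f_{j-1}$ apply (B$_{j-1}$) from time $T_j-T_{j-1}$. To $G_j$ apply \eqref{eq:Gj}, noting that $\tilde V-\bar V\prec d_j$ by \eqref{eq:unit}. The total is $\prec K^2s_jL^{-1/2}d_j+s_J\lesssim s_J$, by \eqref{eq:floor}.

The case $\varphi=V(0)$, $d=d_j$ shows that every solution satisfies
\begin{equation}\label{eq:size}
\E_0f_j(\tilde V)(z_j)\prec s_j .
\end{equation}
So for $d>\eps^\kappa L^{1/2}$ the claim holds with a loss of $\eps^{-\kappa}$. Since $\kappa$ is arbitrary and the windows do not depend on it, (B$_j$) follows.

\medskip\noindent\emph{Proof of {\rm(D$_j$)}.}
Since $G$ is a fixed point, $f-f_j=\sum_{i>j}G_i=O(Ks_j)$. By \eqref{eq:size}, it suffices to show that $\E_0(F-\ft-f(\tilde V))(z_j)\prec s_j$. For $j=0$ this follows from \eqref{eq:bounds}, \eqref{eq:t} and \eqref{eq:unit}. For $j\ge1$ the profile $V(T_j-2T_0)$ is good, and we apply Lemma~\ref{lem:osc}.

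\medskip\noindent\emph{The next scale: proof of {\rm(A$_{j+1}$)}.}
Write $L=L_j$, $L'=KL$ and $Z^c=Z^c_j$. By (B$_j$), $M_j\prec s_j$ uniformly, so $M_j^*=M_j$. Let $A\approx A'$ stand for $A-A'\prec s_j/K=s_{j+1}$. We will use that $s_J\le s_{j+1}$ and $K^{1/2}\pi_{L'}\le K^{-1}$.

Start the reference solution $V$ at time $s=T_j-T_{j+1}/2$, and define $r,c,\vs,X$ from that time. We have to show that $\E_sf_{j+1}(V)(z_j)\approx0$. Let $s'=-(L')^2$, and write
\[
X=\mu+\vs Z^c,\qquad\mu=\E_{s'}X,\qquad q=\mu(0,0),\qquad p=\d_x\mu(0,0).
\]
After time $s'+2$, the function $\mu$ solves the heat equation with good data. Therefore $p\prec(L')^{-1/2}$, and $\d_x^2\mu,\d_t\mu\prec(L')^{-3/2}$ for $t\ge0$. Also $q-r\prec(L')^{1/2}$. Given $\cF_s$, the variable $q$ is Gaussian with variance of order $\ell^2L'$.

We remove the slope $p$ by a shift of the noise. With $n$ large, let
\[
k(t,x)=\vs^{-1}L^{-2}\,px\,\one_{|x|\le\ell^nL}\,\one_{-3L^2\le t\le-2L^2},\qquad\chi=\vs(P^c*\rho*k)(0,\cdot).
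\]
Then $\|k\|_{L^2}^2\prec K^{-1}$, and as before we set $k=0$ if $\|k\|_{L^2}>1$. The profile $\chi$ is good. Since $\rho$ is even with integral one, $\chi(x)-px$ is negligible near $0$ at scale $L$. Together with Lemma~\ref{lem:stab}(i), this gives
\[
V(0)-\big(q+\vs Z^c(0)+\chi\big)\prec L^{1/2}\big(K^{1/2}\pi_{L'}+K^{-3/2}\big)
\]
near $0$ at scale $L$. The shift $k$ is $\cF_{s'}$-measurable and is supported in $s'<t\le-2$. By (B$_j$) and the Cameron--Martin formula,
\[
\E_{s'}f_j(V)(z_j)\approx\E_{s'}\Theta_j\big(q+\vs Z^c(0)+\chi\big)
=\E_{s'}\Big(\Theta_j\big(q+\vs Z^c(0)\big)\,e^{\xi(k)-\|k\|_{L^2}^2/2}\Big).
\]
Reflecting the noise after time $s'$ preserves the first factor and changes the sign of $\xi(k)$. So we may replace $e^{\xi(k)}$ by $\cosh\xi(k)$, after which the second factor is $1+\Op(K^{-1})$. Next, replacing $(c,\vs)$ by $(\Phi'(q),\Sigma(q))$ changes the profile by $\Op(\pi_{L'}(L')^{1/2})$. Using (B$_j$) once more, we find
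\begin{equation}\label{eq:half}
\E_sf_j(V)(z_j)\approx\E_sM_j(q).
\end{equation}

We turn to the new counterterm. By \eqref{eq:Gj}, $\Lip G_{j+1}\prec s_j(L')^{-1/2}$. Lemma~\ref{lem:stab}(i) and the bound on $\d_t\mu$ then give
\[
G_{j+1}(V(z_j))\approx G_{j+1}\big(q+\vs Z^c(z_j)\big).
\]
The last argument is within $\Op((L')^{1/2})$ of $r$. So by \eqref{eq:beta} we may replace $\beta_j(y)$ by $\beta=\beta_j(r)$ in the definition of $G_{j+1}$, at the cost $\Op(s_j\pi_{L'})$. Given $\cF_{s'}$, the variable $\vs Z^c(z_j)$ has density $\gamma_\beta$. Hence
\[
\E_sG_{j+1}(V(z_j))\approx-\E_s\big(M_j*\beta^{-1}\eta_0(\cdot/\beta)\big)(q)\approx-\E_sM_j(q).
\]
The last step is \eqref{eq:Fourier}, since $q$ has conditional standard deviation of order $\ell\beta$. Adding this to \eqref{eq:half} proves (A$_{j+1}$) and completes the induction.

\subsection{Passing to the limit}\label{sec:finish}
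Let first $u_0\in\cC^{1/2}$, and let $u^\eps$ be non-anticipating. Then $V$ is a solution in the above sense, and Lemma~\ref{lem:long} applies with $j=J$. Write $P\star F$ as $P\star(\one_{t\ge T_0}\vs_z\zeta)$ plus a remainder, and return to the original variables. We obtain
\begin{equation}\label{eq:macro}
\d_tv^\eps=\d_x^2\phi(v^\eps)+\sigma^\eps\xi^\eps+(\d_t-\d_x^2)R^\eps,\qquad[R^\eps]\prec1,\quad\|R^\eps\|_\infty\prec\delta^{\nu/25},
\end{equation}
where $R^\eps(0)=0$ and $\sigma^\eps(t,x)=\one_{t\ge\eps^2T_0}\,\Sigma\big(\delta^{-1}v^\eps(t-\eps^2T_0,x)\big)$.

Let $\alpha<1/2$. By interpolation, $[R^\eps]_\alpha\to0$ in every $L^p$. By the Burkholder--Davis--Gundy inequality and Kolmogorov's criterion, $[P\star(\sigma^\eps\xi^\eps)]_\alpha$ is bounded in every $L^p$. Lemma~\ref{lem:Schauder} gives
\begin{equation}\label{eq:tight}
\limsup_{\eps\to0}\E\|v^\eps\|_{\cC^\alpha([0,T]\times\T)}^p<\infty .
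\end{equation}
Test \eqref{eq:macro} with $\psi\in\cC^\infty(\T)$, write the noise term as an It\^o integral, and use \eqref{eq:tight}. Up to an error that vanishes in $L^2(\Omega)$,
\[
\int\big(v^\eps(t)-b(u_0)\big)\psi=\int_0^t\!\!\int\phi(v^\eps)\psi''+\int_0^t\!\!\int\sigma\big(v^\eps((s-\eps^2)_+,x)\big)\psi(x)\,\xi(ds,dx).
\]

Take two sequences $\eps_n,\eps_n'\to0$. By \eqref{eq:tight}, the laws of $(v^{\eps_n},v^{\eps_n'},\xi)$ are tight. By the last display, every limit point consists of two solutions of \eqref{eq:Ito} driven by one noise, which is white for their joint filtration. These coincide by Lemma~\ref{lem:unique}. The criterion of Gy\"ongy and Krylov \cite[Lem~1.1]{GK} says that a sequence converges in probability if every pair of subsequences has a joint limit point in law on the diagonal. So $v^\eps$ converges uniformly in probability, and the limit solves \eqref{eq:Ito}. Interpolation with \eqref{eq:tight}, which also holds for $u^\eps=\phi(v^\eps)$, proves (ii).

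Now let $u_0$ be continuous. Choose smooth $v_0^{-,n}\uparrow b(u_0)$ and $v_0^{+,n}\downarrow b(u_0)$, converging uniformly. Every solution of \eqref{eq:v} started from $b(u_0)$ lies between the minimal solution from $v_0^{-,n}$ and the maximal solution from $v_0^{+,n}$. By (ii), these converge to solutions $v^{-,n}\le v^{+,n}$ of \eqref{eq:Ito}, which are monotone in $n$. Testing with $\psi=1$ gives
\[
\E\int(v^{+,n}-v^{-,n})(t)=\int(v_0^{+,n}-v_0^{-,n})\longrightarrow0 .
\]
By the second bound of Lemma~\ref{lem:Schauder}, the H\"older norms of $v^{\pm,n}$ on $[t,T]$ have moments bounded in $n$, for each $t>0$. So almost surely $v^{+,n}-v^{-,n}$ decreases to $0$ at every point of $[0,T]\times\T$, and by Dini's theorem it does so uniformly. The common limit is continuous and solves \eqref{eq:Ito}. Together with Lemma~\ref{lem:unique}, this proves (i).\qed

\section{Proof of Theorem~\ref{thm:smooth}}

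We may assume that $\nu\le\theta\le1/2$. Now $\phi',\sigma\in\cC^{2+\theta}$. We take $g_\eps=\eps^{-1}g_1+g_3$, where
\[
g_1=-\sigma\sigma'\,Q^{\phi'}(0)
\]
and $g_3\in\cC^\theta$ is defined in \eqref{eq:g3}. In this section the kernels $P^c,R,Q^c$ in explicit formulae are those on the plane. Near $0$, periodising them causes only negligible errors.

Let $\bar g_3$ be a mollification of $g_3$ at scale $\delta$. In \eqref{eq:V} we now choose
\[
\Sigma=\sigma(\delta\,\cdot),\qquad G=\delta g_1(\delta\,\cdot)+\delta^3\bar g_3(\delta\,\cdot),\qquad e=\delta^3(g_3-\bar g_3)(\delta V)=O(\delta^{3+\theta}).
\]
Then \eqref{eq:bounds} holds. Lemmas~\ref{lem:short}, \ref{lem:mart}, \ref{lem:long} and \ref{lem:stab} and Section~\ref{sec:finish} use only \eqref{eq:bounds}, \eqref{eq:t} and the drift bounds. So it suffices to construct, for every solution, a field $\ft$ that satisfies \eqref{eq:t} and all the (D$_j$), with $\ft(t,\cdot)$ determined by $V$ on $[t-2,t]$.

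\medskip\noindent\emph{The expansion.}
Let $V$ be a reference solution on $[-T_0,0]$, and work near $0$ at scale $1$. Put $v=\delta V(0,0)$, $Y=V-V(0,0)$, $c=\phi'(v)$ and $Q=Q^c$. Functions written without argument are evaluated at $v$.

Let $h=\delta^{10}$, and let $V^h$ be the solution driven by $\xi+h\rho(-\,\cdot)$, so that $\zeta$ is replaced by $\zeta+hR$. The field $\Gamma=(V^h-V)/h$ vanishes for $t\le-2$. It satisfies $[\Gamma]\prec h^{-1}$, and $\Gamma\prec1$ by Lemma~\ref{lem:short}. The Cameron--Martin formula gives
\begin{equation}\label{eq:IBP}
\E_{-T_0}\big(\sigma(v)\zeta(0)\big)=\delta\,\E_{-T_0}\big(\sigma'(v)\Gamma(0)\big)+\Op(h).
\end{equation}
Subtracting the two equations and using \eqref{eq:CZ}, we find
\[
\Gamma=\d_x^2P^c\star\big((\Phi'(V)-c)\Gamma\big)+P^c\star\big((\Sigma'(V)\zeta+G'(V))\Gamma+\Sigma(V)R\big)+\Op(h).
\]
Expand the coefficients around $v$ and iterate this identity, again using \eqref{eq:CZ}. The result is $\Gamma=\Gamma_0+\delta\Gamma_1+\delta^2\Gamma_2+\Op(\delta^{2+\theta})$, where $\Gamma_0=\sigma Q$ and
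\begin{align*}
\Gamma_1&=\phi''\,\d_x^2P^c\star(Y\Gamma_0)+\sigma'P^c\star(\zeta\Gamma_0+YR),\\
\Gamma_2&=\d_x^2P^c\star\big(\phi''Y\Gamma_1+\tfrac12\phi'''Y^2\Gamma_0\big)
+P^c\star\big(\sigma'\zeta\Gamma_1+\sigma''Y\zeta\Gamma_0+g_1'\Gamma_0+\tfrac12\sigma''Y^2R\big).
\end{align*}
In \eqref{eq:IBP}, the contribution of $\Gamma_0$ cancels against $\delta g_1(v)$.

\medskip\noindent\emph{The term of order $\delta^2$.}
With integrals over $y\in[-2,0]\times\R$, we have $\sigma'\Gamma_1(0)=\int(k_1(v,y)Y(y)+k_2(v,y)\zeta(y))\,dy$, where
\begin{align*}
k_1(v,y)&=\sigma\sigma'\phi''\,\d_x^2P^c(-y)Q(y)+(\sigma')^2P^c(-y)R(y),\\
k_2(v,y)&=\sigma(\sigma')^2P^c(-y)Q(y).
\end{align*}
The argument for \eqref{eq:IBP}, with the shift $h\rho(y-\cdot)$, gives
\[
\E_{-T_0}\int k_2(v,y)\zeta(y)\,dy=\delta\,\E_{-T_0}\int\sigma\,\d_vk_2(v,y)\,Q(-y)\,dy+\Op(\delta^2).
\]
The term with $k_1$ is a total derivative to leading order. Let $\hat k(v,y)=\int_0^vk_1(v',y)\,dv'$, and for any solution define
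\[
\ft(z)=\delta\int\big(\hat k(\delta V(z+y),y)-\hat k(\delta V(z),y)\big)\,dy .
\]
For $y=(t',x')$, the $\cC^{1+\theta}$ norm of $k_1(\cdot,y)$ is at most $\bar k(y)=C|t'|^{-3/2}e^{-(x')^2/(C|t'|)}$. The function $|y|^\kappa\bar k(y)$ is integrable for every $\kappa>0$. Thus $|\ft|\lesssim\delta^2[V]$, and by Taylor's formula
\[
\ft(0)=\delta^2\int k_1Y+\tfrac12\delta^3\int\d_vk_1\,Y^2+\Op(\delta^{3+\theta}).
\]

To verify \eqref{eq:t}, fix $y$ and put $H=\delta\hat k(\delta V,y)$, so that $[H]\lesssim\delta^2\bar k(y)[V]$. As $k_1$ is even in $x'$, the integrand in $\ft$ can be symmetrised to
\[
\tfrac12H(t+t',x+x')+\tfrac12H(t+t',x-x')-H(t,x)=\d_tH_1+\d_x^2H_2 .
\]
Here $H_1,H_2$ are integrals of translates of $H$, with $[H_i]\lesssim|y|^2[H]$. The Schauder estimate for the heat equation gives $[P^c\star(\one_{t\ge T_0}(\d_tH_1+\d_x^2H_2))]\lesssim[H_1]+[H_2]$. Integrating over $y$ proves \eqref{eq:t}.

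\medskip\noindent\emph{The term of order $\delta^3$.}
Collecting the above, we have
\begin{equation}\label{eq:third}
\E_{-T_0}(F-\ft)(0)=\delta^3\,\E_{-T_0}\big(q(v;Y,\zeta)+g_3(v)\big)+\Op(\delta^{3+\theta}),
\end{equation}
where
\[
q(v;Y,\zeta)=\sigma'\Gamma_2(0)-\tfrac12\int\d_vk_1(v,y)Y(y)^2\,dy+\sigma\int\d_vk_2(v,y)Q(-y)\,dy .
\]
By the argument for \eqref{eq:CZ}, $q\prec1$. For the same reason, changing $Y$ by $\Op(d)$ near $0$ and $v$ by $\Op(d')$ changes $q$ by $\Op(d+(d')^\theta)$, for $d,d'\in[\eps^C,1]$. Changing $V$ by $\Op(d)$ near $0$ changes $\ft(0)$ by $\Op(\delta^2d)$. By Lemma~\ref{lem:short}, any solution on $[-T_0,0]$ is within $\Op(\delta^{3+\theta})$ of a reference solution. So \eqref{eq:third} holds for all solutions.

For a white noise $\xi$ on the plane, let $\zeta=\rho*\xi$ and $Y^c(y)=\int((P^c*\rho)(y-z)-(P^c*\rho)(-z))\,\xi(dz)$. Define
\begin{equation}\label{eq:g3}
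g_3(v)=-\E\,q\big(v;\sigma(v)Y^{\phi'(v)},\zeta\big).
\end{equation}
We now prove (D$_j$) by induction on $j$. At each step Lemma~\ref{lem:long} ensures that the intermediate profiles are good. Fix $i$ with $\delta^{-1/10}\le L_i\le\delta^{-1/8}$. For $j<i$, \eqref{eq:third} gives the bound $\delta^3\le s_j$.

For $j=i$, start the solution at time $-T_i$, and let $r,c,\vs,X$ refer to that time. Realise the planar noise independently of $\cF_{-T_i}$, and equal to the periodic one on $\{t>-T_i,\ |x|<1/(2\eps)\}$. By Lemma~\ref{lem:stab}, $V-X\prec\delta^{1/2}$ near $0$ and $v-\delta r\prec\delta^{1/2}$. By the gradient bounds for the heat kernel,
\[
X(y)-X(0)-\vs Y^c(y)\prec L_i^{-1/2}\le\delta^{1/20}
\]
for $y$ near $0$ at scale $1$. Therefore \eqref{eq:third} and \eqref{eq:g3} give
\[
\E_{-T_i}(F-\ft)(0)\prec\delta^3\big(\delta^{1/20}+\delta^{\theta/2}\big)\lesssim s_J .
\]
This is (D$_i$), and conditioning further back gives (D$_j$) for $j>i$.

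It remains to read off $h_\eps=a\cdot(g_\eps\circ b)$. Each term of $g_3$ is a smooth function of $(\phi',\sigma)$, determined by $\rho$, times a product of at least two derivatives of $\phi'$ or $\sigma$, of total order three. Smoothness holds because the $c$-derivatives of the kernels obey the same bounds as the kernels. At $v=b(u)$ we have $\phi'=a$, $\sigma=1/a$ and $\d_v=a\,\d_u$. So $g_3$ contributes $\bar C(a)(a')^3+\tilde C(a)a'a''$, and $g_1$ contributes $\eps^{-1}a^{-1}Q^a(0)\,a'$.\qed

\begin{thebibliography}{OSSW21}

\bibitem[BD24]{BD}
Y.~Bruned and V.~Dotsenko.
Chain rule symmetry for singular SPDEs.
arXiv:2403.17066.

\bibitem[BDH19]{BDH}
I.~Bailleul, A.~Debussche, and M.~Hofmanov\'a.
Quasilinear generalized parabolic Anderson model equation.
\emph{Stoch. PDE Anal. Comp.} \textbf{7} (2019), 40--63.

\bibitem[BGN24]{BGN}
Y.~Bruned, M.~Gerencs\'er, and U.~Nadeem.
Quasi-generalised KPZ equation.
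arXiv:2401.13620.

\bibitem[BHK22]{BHK}
I.~Bailleul, M.~Hoshino, and S.~Kusuoka.
Regularity structures for quasilinear singular SPDEs.
arXiv:2209.05025.

\bibitem[DGG20]{DGG}
K.~Dareiotis, M.~Gerencs\'er, and B.~Gess.
Porous media equations with multiplicative space-time white noise.
arXiv:2002.12924.

\bibitem[FG19]{FG}
M.~Furlan and M.~Gubinelli.
Paracontrolled quasilinear SPDEs.
\emph{Ann. Probab.} \textbf{47} (2019), 1096--1135.

\bibitem[Ger20]{Ger}
M.~Gerencs\'er.
Nondivergence form quasilinear heat equations driven by space-time white noise.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{37} (2020), 663--682. arXiv:1902.07635.

\bibitem[GH19]{GH}
M.~Gerencs\'er and M.~Hairer.
A solution theory for quasilinear singular SPDEs.
\emph{Comm. Pure Appl. Math.} \textbf{72} (2019), 1983--2005.

\bibitem[GK96]{GK}
I.~Gy\"ongy and N.~Krylov.
Existence of strong solutions for It\^o's stochastic equations via approximations.
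\emph{Probab. Theory Related Fields} \textbf{105} (1996), 143--158.

\bibitem[Han22]{Han}
Y.~Han.
Exponential ergodicity of stochastic heat equations with H\"older coefficients.
Preprint, 2022.

\bibitem[HM06]{HM}
M.~Hairer and J.~C.~Mattingly.
Ergodicity of the 2D Navier--Stokes equations with degenerate stochastic forcing.
\emph{Ann. of Math.} \textbf{164} (2006), 993--1032.

\bibitem[HP15]{HP}
M.~Hairer and \'E.~Pardoux.
A Wong--Zakai theorem for stochastic PDEs.
\emph{J. Math. Soc. Japan} \textbf{67} (2015), 1551--1604.

\bibitem[KS20]{KS}
A.~Kulik and M.~Scheutzow.
Well-posedness, stability and sensitivities for stochastic delay equations: a generalized coupling approach.
\emph{Ann. Probab.} \textbf{48} (2020), 3041--3076.

\bibitem[Kup16]{Kup}
A.~Kupiainen.
Renormalization group and stochastic PDEs.
\emph{Ann. Henri Poincar\'e} \textbf{17} (2016), 497--535.

\bibitem[L\^e20]{Le}
K.~L\^e.
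A stochastic sewing lemma and applications.
\emph{Electron. J. Probab.} \textbf{25} (2020), paper no.~38.

\bibitem[LOTT24]{LOTT}
P.~Linares, F.~Otto, M.~Tempelmayr, and P.~Tsatsoulis.
A diagram-free approach to the stochastic estimates in regularity structures.
\emph{Invent. Math.} \textbf{237} (2024), 1469--1565.

\bibitem[LSU68]{LSU}
O.~A.~Lady\v{z}enskaja, V.~A.~Solonnikov, and N.~N.~Ural'ceva.
\emph{Linear and Quasi-linear Equations of Parabolic Type}.
American Mathematical Society, 1968.

\bibitem[LXY26]{LXY}
P.-S.~Li, J.~Xiong, and X.~Yang.
Pathwise uniqueness for the stochastic heat equation with a $3/4$-H\"older diffusion coefficient.
arXiv:2611.26544.

\bibitem[MMP14]{MMP}
C.~Mueller, L.~Mytnik, and E.~Perkins.
Nonuniqueness for a parabolic SPDE with $\frac34-\varepsilon$-H\"older diffusion coefficients.
\emph{Ann. Probab.} \textbf{42} (2014), 2032--2112.

\bibitem[MP11]{MP}
L.~Mytnik and E.~Perkins.
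Pathwise uniqueness for stochastic heat equations with H\"older continuous coefficients: the white noise case.
\emph{Probab. Theory Related Fields} \textbf{149} (2011), 1--96.

\bibitem[OSSW21]{OSSW}
F.~Otto, J.~Sauer, S.~Smith, and H.~Weber.
A priori bounds for quasi-linear SPDEs in the full sub-critical regime.
arXiv:2103.11039.

\bibitem[OW19a]{OWdiv}
F.~Otto and H.~Weber.
Quasi-linear SPDEs in divergence form.
\emph{Stoch. PDE Anal. Comp.} \textbf{7} (2019), 64--85.

\bibitem[OW19b]{OW}
F.~Otto and H.~Weber.
Quasilinear SPDEs via rough paths.
\emph{Arch. Ration. Mech. Anal.} \textbf{232} (2019), 873--950.

\bibitem[V\'az07]{Vaz}
J.~L.~V\'azquez.
\emph{The Porous Medium Equation: Mathematical Theory}.
Oxford University Press, 2007.

\end{thebibliography}
\end{document}
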